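\documentclass[aps,preprint,nofootinbib,eqsecnum]{revtex4-1}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\p}{\partial}
\newcommand{\de}{\delta}
\newcommand{\ve}{\varepsilon}
\newcommand{\Sig}{\Sigma}
\newcommand{\Om}{\Omega}
\newcommand{\sS}{{\mathcal S}}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\hA}{\hat A}

\begin{document}

\title{Renormalized entanglement entropy for general shapes\\ and its monotonicity in holographic flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the renormalized entanglement entropy of Liu and Mezei for entangling surfaces without symmetry, in renormalization group flows with an Einstein gravity dual obeying the null energy condition. In three spacetime dimensions we prove that it lies between its IR and UV values for every smooth shape, so that it is never negative, and that it decreases monotonically for every convex shape. Under one further condition on the metric, which excludes only steep domain walls, it is monotonic for all shapes. Under the same condition the entropy of an arbitrary region, in any dimension, is a concave function of its area under dilations once the UV contribution is removed. This extends to general shapes an inequality known for spheres and strips. We also show that an arbitrarily small Weyl-squared coupling can destroy monotonicity for any connected curve other than the circle.
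\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The distribution of vacuum entanglement over length scales records the renormalization group (RG) flow of a quantum field theory. To extract this information, Liu and Mezei~\cite{LM} considered an entangling surface $\Sig$ of fixed shape and variable size $R$, and removed the cutoff dependence of its entropy $S^{(\Sig)}(R)$ with a differential operator. In $d=3$ and $d=4$ spacetime dimensions their renormalized entanglement entropy is
\be \label{ree}
\sS_3^{(\Sig)} = (R\p_R-1)\,S^{(\Sig)}, \qquad
\sS_4^{(\Sig)} = \tfrac12 R\p_R\,(R\p_R-2)\,S^{(\Sig)} \ .
\ee
It runs from a constant $s_d^{(\Sig,\rm UV)}$ at small $R$ to a constant $s_d^{(\Sig,\rm IR)}$ at large $R$. They conjectured that for a circle $\sS_3$ is non-negative and decreasing, found that for a sphere $\sS_4$ need be neither, and asked whether other shapes could also count degrees of freedom.

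Much has since been learned about round surfaces. Casini and Huerta~\cite{CH} proved monotonicity for the circle, and Casini, Test\'e and Torroba~\cite{CTT} showed that for a sphere in any dimension\footnote{See~\cite{CHMY,Rashkov} for discussions of the assumptions in these arguments.}
\be \label{ctt}
\frac{d^2 \Delta S}{d\tau^2}\leq 0, \qquad \tau = R^{d-2} \ ,
\ee
where $\Delta S$ is the entropy minus that of the UV fixed point. For holographic flows, Deddo, Liu, Pando Zayas and Saskowski~\cite{DLPS} derived~\eqref{ctt} for spheres directly from the null energy condition. Myers and Singh~\cite{MS} had earlier found a holographic $c$-function for the strip. Its monotonicity is again~\eqref{ctt} if the width and the length of the strip are scaled together.

All of these proofs depend on symmetry. The field theory arguments use boosted spheres on a light cone, and the holographic ones reduce the minimal surface equation to an ordinary differential equation. For other shapes there are large $R$ expansions~\cite{KNPS,LM2}, and numerical results of Fonda, Seminara and Tonni~\cite{FST}, who saw in a domain wall geometry that the finite term for non-circular regions behaves qualitatively as for a disk. Holographic entropy inequalities have recently been used to constrain shape dependence along a flow~\cite{BF}, but did not give a new monotonic function.

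In this paper we treat general shapes. We consider flows with an Einstein gravity dual,
\be \label{metric}
ds^2=\frac{L^2}{z^2}\left(-dt^2+d\vec x^{\,2}+\frac{dz^2}{f(z)}\right), \qquad
\ve(z)\equiv\frac{z\,\p_z f}{2f}\geq 0 \ ,
\ee
where the inequality is the null energy condition~\cite{FGPW}. We prove the following.\footnote{Throughout, ``decreasing'' means non-increasing. At a first-order transition between minimal surfaces, derivatives are one-sided or understood as distributions.}
\begin{enumerate}
\item \label{r1} In $d=3$, for every flow~\eqref{metric} and every smooth $\Sig$,
\be \label{bounds}
0\leq s_3^{(\Sig,\rm IR)}\leq \sS_3^{(\Sig)}(R)\leq s_3^{(\Sig,\rm UV)} \ ,
\ee
and the average $R\int_R^\infty dr\, r^{-2}\,\sS_3^{(\Sig)}(r)$ is a decreasing function of $R$.

\item \label{r2} In $d=3$, for every flow~\eqref{metric} and every smooth {\it convex} $\Sig$, the function $\sS_3^{(\Sig)}(R)$ is itself decreasing.

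\item \label{r3} Suppose that $\ve$ does not fall below $1$ after it has exceeded $d-1$. That is, for some $z_1\leq\infty$,
\be \label{cond}
\ve\leq d-1 \quad (z<z_1), \qquad \ve\geq 1\quad (z>z_1) \ .
\ee
Then~\eqref{ctt}, in the form~\eqref{main} below, holds for {\it every} shape and every $d\geq3$. In particular, for every smooth $\Sig$, $\sS_3^{(\Sig)}(R)$ is decreasing and $\sS_4^{(\Sig)}(R)\leq s_4^{(\Sig,\rm UV)}$.
\end{enumerate}
In items~\ref{r1} and~\ref{r3} the region may have holes or several components. The results are non-perturbative, and they allow transitions between minimal surfaces as well as singular IR geometries. Thus for convex curves both halves of the conjecture of~\cite{LM} hold in all flows~\eqref{metric}. We have not been able to remove~\eqref{cond} for general shapes.

We never solve for the minimal surface. Instead we deform the minimal surface at one value of $R$ into trial surfaces for nearby values, choosing the deformation so that the trial area is concave.

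Sec.~\ref{sec:setup} sets up the problem, and Sec.~\ref{sec:bounds} proves item~\ref{r1}. Items~\ref{r3} and~\ref{r2} are proved in Sec.~\ref{sec:conc} and applied to specific flows in Sec.~\ref{sec:ex}. In Sec.~\ref{sec:hd} we show that the restriction to Einstein gravity is needed for every connected curve except the circle. Sec.~\ref{sec:disc} lists open questions, and two appendices contain the geometric facts that we use.

\section{Holographic entanglement entropy for a general shape} \label{sec:setup}

\subsection{Gravity set-up}

Let $n=d-1\geq2$. We take $f$ to be smooth for $z>0$, with $f=1+O(z^{2\alpha})$ near $z=0$ for some $\alpha>0$. Since $f$ is non-decreasing, it has a limit $f_\infty$ at large $z$. For a conformal IR fixed point $f_\infty=L^2/L_{\rm IR}^2$, and we also allow $f_\infty=\infty$.

Two other radial coordinates will be useful,
\be \label{wy}
w=\int_0^z\frac{d\tilde z}{\sqrt{f}}\ , \qquad
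y=\int_z^\infty \frac{d\tilde z}{\tilde z^{\,n}\sqrt{f}} \ .
\ee
A prime always denotes $d/dw$, and we set
\be \label{hdef}
h=\frac{z'}{z}=\frac{\sqrt f}{z}\ , \qquad h'=(\ve-1)h^2 \ .
\ee
In terms of $y$, the null energy condition says that $Q(y)\equiv z^{1-n}$ is concave:
\be \label{Qdef}
Q(0)=0, \qquad \p_yQ=(n-1)\sqrt f, \qquad \p_y^2Q=-(n-1)\,\ve\, h^2z^{n+1} \ .
\ee

In units of $L$ the spatial metric is $(d\vec x^{\,2}+dw^2)/z^2$. A hypersurface $M$ has area element $dA=z^{-n}d\sigma$, where $d\sigma$ is its area element in the flat $(\vec x,w)$ space. We call $\vec x$ horizontal and $w$ vertical, and write the flat unit normal of $M$ as
\be \label{normal}
N=s\,m+c\,e_w, \qquad s=\sqrt{1-c^2} \ ,
\ee
with $m$ a horizontal unit vector. A map which multiplies horizontal proper lengths by $\lambda_h$ and vertical ones by $\lambda_v$ multiplies $dA$ by
\be \label{stretch}
\lambda_h^{\,n-1}\sqrt{c^2\lambda_h^2+s^2\lambda_v^2} \ .
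\ee

\subsection{Subtracted area}

Let $\Om\subset\mathbb R^n$ be a bounded region with Lipschitz boundary $\Sig$ of area $|\Sig|$. We place its dilation $R\Om$ on the cutoff surface $z=\de$. The entanglement entropy is~\cite{RT}
\be
S^{(\Sig)}(R)=\sC\,A(R,\de), \qquad \sC=\frac{L^{d-1}}{4G_N} \ ,
\ee
where $A$ is the infimum of the areas of compact hypersurfaces $M$ in $z\geq\de$ which together with $R\Om$ enclose a region. We take $N$ to point out of this region. Surfaces reaching $z=\infty$ are included as limits, since a cap at large $z$ has area $O(z^{-n})$. In Appendix~\ref{app:ex} we show that in proving our inequalities one may assume that the infimum is attained by a compact $M$.

The vertical cylinder over $R\Sig$ has area $R^{n-1}|\Sig|\,y(\de)$, which is the area law term at large $R$~\cite{LM2,DGT}. We subtract it and define
\be \label{hA}
\hA(R,\de)=A(R,\de)-R^{n-1}|\Sig|\,y(\de)\leq0 \ .
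\ee
For $\tilde\de<\de$ we have
\be \label{collar}
A(R,\de)\leq A(R,\tilde\de)\leq A(R,\de)+R^{n-1}|\Sig|\,\big(y(\tilde\de)-y(\de)\big) \ .
\ee
The first inequality follows by projecting the part of a surface with $z<\de$ onto $z=\de$, and the second by attaching a vertical collar. Hence $\hA$ is non-decreasing in $\de$. Together with~\eqref{stretch} for a horizontal dilation,~\eqref{collar} also shows that $\hA$ is continuous in $(R,\de)$.

At a fixed point $\hA$ depends only on $\de/R$. We can therefore state~\eqref{ctt} at finite cutoff as follows:
\be \label{main}
\text{for every $\eta>0$, \ $\hA(R,\eta R)$ is a concave function of $\tau=R^{d-2}$.}
\ee

Let us see what this implies for a smooth $\Sig$. In $d=3$ the limit
\be \label{lim3}
\hA(R)=\lim_{\de\to0}\hA(R,\de)
\ee
exists by monotonicity, and we will see in Sec.~\ref{sec:bounds} that it is finite. The term subtracted in~\eqref{hA} is linear in $R$, so
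\be \label{S3}
\sS_3^{(\Sig)}(R)=\sC\,(R\p_R-1)\hA(R) \ .
\ee
A pointwise limit of concave functions is concave. Thus~\eqref{main} implies that $\hA(R)$ is concave, and that $\sS_3^{(\Sig)}$ is decreasing.

In $d=4$ the near-boundary expansion of the minimal surface~\cite{GW,LM} gives
\be
\sC\hA(R,\de)=-s_4^{(\Sig,\rm UV)}\log\frac R\de+\Delta S(R)+o(1) \ .
\ee
Here $\Delta S$ is the entropy minus that of the UV fixed point, up to a constant and a multiple of $R^2$. Setting $\de=\eta R$ and taking $\eta\to0$, we see that~\eqref{main} makes $\Delta S$ concave in $\tau=R^2$. Then~\eqref{ree} gives
\be \label{S4}
\sS_4^{(\Sig)}(R)=s_4^{(\Sig,\rm UV)}+2\tau^2\p_\tau^2\Delta S\leq s_4^{(\Sig,\rm UV)} \ .
\ee
For $d\geq5$ the same limit gives~\eqref{ctt} whenever the difference between $\hA$ and its pure AdS value converges.

\section{Bounds on $\sS_3^{(\Sig)}(R)$} \label{sec:bounds}

In this section $n=2$ and $\Sig$ is smooth. In pure AdS the limit~\eqref{lim3} is the renormalized area $-F_\Sig$. It is finite and independent of $R$, with $F_\Sig\geq2\pi$~\cite{GW,AM,FST}. The fixed point values are
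\be
s_3^{(\Sig,\rm UV)}=\sC F_\Sig, \qquad s_3^{(\Sig,\rm IR)}=\sC F_\Sig/f_\infty \ .
\ee

\subsection{Lower bound}

Introduce $\vec X=\vec x/R$ and $Y=Ry$, and put the cutoff at a fixed value $Y=Y_0$. The boundary condition and the subtracted term $|\Sig|Y_0$ are then independent of $R$. If $(N_X,N_Y)$ is the unit normal in the flat $(\vec X,Y)$ space, $dA$ is the flat area element there times
\be
\sqrt{|N_X|^2+P^4N_Y^2}\ , \qquad P=R\,Q(Y/R) \ .
\ee
By~\eqref{Qdef}, $Q(y)/y$ is non-increasing and lies between $1$ and $\sqrt{f_\infty}$. So $P$ is non-decreasing in $R$, and $Y\leq P\leq\sqrt{f_\infty}\,Y$. These two bounds on $P$ describe the UV and IR AdS geometries.

The area of every surface is monotonic in $P$, and hence so is the infimum. Taking $Y_0\to\infty$ we find
\be \label{low}
\hA(R)\ \text{is non-decreasing}, \qquad -F_\Sig\leq\hA(R)\leq-F_\Sig/f_\infty \ .
\ee
For $f_\infty=\infty$ the last inequality is~\eqref{hA}. Inserting~\eqref{low} into~\eqref{S3} gives $\sS_3^{(\Sig)}\geq s_3^{(\Sig,\rm IR)}$.

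\subsection{Upper bound}

Let $M$ be a minimizing surface for given $R$ and $\de$. Move every point of it a small proper distance $t$ toward larger $z$, and close the gap with a vertical collar. To first order $\lambda_h=1-t\sqrt f$ and $\lambda_v=1$, while the collar has area $tR|\Sig|/\de$. The total area cannot decrease, so
\be \label{up1}
\int_M dA\,\sqrt f\,(1+c^2)\leq\frac{R|\Sig|}{\de} \ .
\ee

Now regard the same surface, with the same coordinates $(\vec x,z)$, as a trial surface in pure AdS. This corresponds to $\lambda_h=1$ and $\lambda_v=\sqrt f$, and gives
\be \label{up2}
A_{\rm AdS}(R,\de)\leq\int_M dA\,\sqrt{c^2+fs^2}\leq\int_M dA\,\sqrt f \ .
\ee
Combining~\eqref{up1} and~\eqref{up2} and using $f\geq1$, we obtain
\be \label{up3}
\int_M dA\,c^2\leq-\hA_{\rm AdS}(R,\de)\leq F_\Sig \ .
\ee

Finally, a horizontal dilation of $M$ is a trial surface for a larger $R$ at the same cutoff. By~\eqref{stretch}, the upper right derivative of $A$ obeys $R\p_RA\leq A+\int_M dA\,c^2\leq A+F_\Sig$. This holds at every $R$, and $A$ is continuous, so $(A+F_\Sig)/R$ is non-increasing. The same is then true of $(\hA(R,\de)+F_\Sig)/R$, which differs from it by a constant. In the limit $\de\to0$,
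\be \label{up4}
\frac{\hA(R)+F_\Sig}{R}\ \text{is non-increasing} \ .
\ee
By~\eqref{S3} this says that $\sS_3^{(\Sig)}\leq s_3^{(\Sig,\rm UV)}$.

Equations~\eqref{low} and~\eqref{up4} show that $\hA(R)$ is bounded and locally Lipschitz. We can therefore integrate~\eqref{S3}:
\be
R\int_R^\infty\frac{dr}{r^2}\,\sS_3^{(\Sig)}(r)=-\sC\hA(R) \ .
\ee
The right hand side is decreasing by~\eqref{low}. This completes the proof of item~\ref{r1}.

\section{Concavity in the area} \label{sec:conc}

We now return to general $n$ and turn to~\eqref{main}. We use the following elementary fact. A continuous function is concave if at every point it is touched from above by a smooth function whose second derivative at that point is non-positive.\footnote{Suppose the function fell below a chord on $[\tau_1,\tau_2]$. Subtract the chord and add a small positive multiple of $(\tau-\tau_1)(\tau_2-\tau)$. The result has an interior minimum, at which any function touching the original one from above has a strictly positive second derivative.} Thus we do not need the minimal surface to be unique, or to vary continuously with $R$.

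\subsection{A family of trial surfaces} \label{sec:trial}

By rescaling $\Om$ and $\eta$ we may work near $R=\tau=1$, where $\de=\eta$. Let $M$ be a minimizing surface there. Choose a Lipschitz function $\nu(w)$, subject only to
\be \label{bc}
b\equiv\nu h=1\qquad\text{at } z=\de \ ,
\ee
and deform $M$ by
\be \label{map}
\vec x\to R\,\vec x, \qquad y\to y_\tau=y+\Big(1-\frac1\tau\Big)\zeta(y), \qquad \zeta=-\frac{\nu}{(n-1)z^n} \ .
\ee
For $\tau$ near $1$ this map is one-to-one on the compact range of $y$ covered by $M$. Its initial velocity is $dw/d\log R=\nu$. By~\eqref{stretch} the image of $M$ has area
\be \label{B}
B(\tau)=\int_M dA\,\sqrt{c^2U^2+s^2V^2} \ ,
\ee
where
\be
U=q^{\frac{n}{n-1}}, \qquad q=\frac{\tau\,Q(y_\tau)}{Q(y)}, \qquad V=\tau+(\tau-1)\,\p_y\zeta \ .
\ee
With a dot for $d/d\tau$, equation~\eqref{Qdef} gives
\be \label{qdot}
\dot q\big|_{\tau=1}=1-b, \qquad
\ddot q=\frac{\zeta^2\,\p_y^2Q(y_\tau)}{\tau^3Q(y)}\leq0, \qquad
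\ddot q\big|_{\tau=1}=-\frac{\ve\,b^2}{n-1} \ .
\ee

Let us first check where the image ends. At the cutoff, \eqref{bc} and~\eqref{qdot} show that $q$ is concave in $\tau$ with its maximum $q=1$ at $\tau=1$. The inequality $q\leq1$ means that the image ends on $R\Sig$ at some $z\geq\eta R$. Since $\hA$ is non-decreasing in the cutoff,
\be \label{barrier}
\hA(R,\eta R)\leq B(\tau)-|\Sig|\,\big[\tau y+(\tau-1)\zeta\big]_{z=\de} \ ,
\ee
with equality at $\tau=1$. The last term is linear in $\tau$. It is therefore enough to find a $\nu$ for which $\ddot B(1)\leq0$.

At $\tau=1$ we have $U=V=1$ and $\ddot V=0$, so the second derivative of the square root in~\eqref{B} is $c^2\ddot U+c^2s^2(\dot U-\dot V)^2$. From~\eqref{qdot} and $\p_y=-z^n\p_w$,
\be
\dot U=\frac{n(1-b)}{n-1}, \qquad
\ddot U=\frac{n\big[(1-b)^2-\ve b^2\big]}{(n-1)^2}, \qquad
\dot V=1+\frac{\nu'-nb}{n-1} \ .
\ee
We thus arrive at
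\be \label{master}
I[\nu]\equiv(n-1)^2\ddot B(1)=\int_M dA\;c^2\Big[s^2(1-\nu')^2+n(1-b)^2-n\,\ve\,b^2\Big] \ .
\ee
The curvature of $M$ does not appear, and we have not assumed that $M$ is smooth.

\subsection{General shapes} \label{sec:gen}

Assume~\eqref{cond}. If $z_1<\de$ we replace $z_1$ by $\de$. We choose
\be \label{nu1}
\nu=\begin{cases}1/h(z) & z\leq z_1\\ 1/h(z_1) & z\geq z_1\end{cases} \ .
\ee
The first line is the dilation of the AdS space tangent to the geometry at $z$, which was used in~\cite{DLPS} to define an approximately conserved charge for spherical surfaces. The second line translates the rest of the surface rigidly in $w$.

For $z<z_1$ we have $b=1$, and $1-\nu'=\ve$ by~\eqref{hdef}. Since $\ve\leq n$ there, the bracket in~\eqref{master} is
\be \label{br1}
-\ve\,(n-\ve s^2)\leq0 \ .
\ee
For $z>z_1$ we have $\ve\geq1$, so $h$ is non-decreasing and $b\geq1$. The bracket is then
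\be
s^2+n\big[(1-b)^2-\ve b^2\big]\leq1+n(1-2b)\leq1-n<0 \ .
\ee
Hence $I\leq0$ for any $M$. This proves~\eqref{main}, and with it item~\ref{r3}.

As a check, consider two nearby fixed points. To first order $I=-n\int dA\,\ve\,c^2$, evaluated on the AdS minimal surface. For a circle this gives
\be
R\,\p_R\sS_3\leq-4\pi\sC\int_0^1dx\,\ve(xR) \ ,
\ee
which is saturated by the first-order formula of~\cite{LM}.

\subsection{Convex regions in $d=3$} \label{sec:convex}

In a steep domain wall~\eqref{br1} can have the wrong sign. We then use a different $\nu$, for which $I$ is negative only after integration over $M$.

\subsubsection{Reduction to horizontal slices}

For the moment let $n$ be arbitrary, and suppose that $M$ is smooth and that the critical points of $w$ on $M$ are non-degenerate. Below $\nabla$ is the derivative along $M$ in the flat metric, and $K=\nabla N$. The minimal surface equation is
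\be \label{eom}
{\rm tr}\,K=K_{11}+s\kappa=nhc \ .
\ee
Here the index $1$ refers to the unit tangent $e_1=c\,m-s\,e_w$. The quantity $\kappa$ is the sum of the principal curvatures, with respect to $m$, of the slice $\Sig_w\subset\mathbb R^n$ of $M$ at fixed $w$. It follows that
\be \label{ids}
|\nabla w|^2=s^2, \qquad \nabla^2w=-nhc^2, \qquad \nabla c\cdot\nabla w=s^2(nhc-s\kappa) \ .
\ee

Let $\nu$ be the solution of
\be \label{nu2}
\nu'=n+1-nh\nu
\ee
with the initial condition~\eqref{bc}. Then $1-\nu'=n(b-1)$, and by~\eqref{hdef}
\be
(b-1)'=h\big[(\ve-n-1)(b-1)+\ve\big] \ .
\ee
Since $\ve\geq0$, we have $b\geq1$ everywhere. The function $\Phi=z^n\nu\,(b-1)$ is therefore non-negative. It vanishes at the cutoff and satisfies
\be \label{Phi}
\Phi'=z^n\big[\ve b^2-(n+1)(b-1)^2\big], \qquad h\Phi\geq z^n(b-1)^2 \ .
\ee

Set $g=-\log s^2$, so that $0\leq s^2g\leq c^2$. In the last term of~\eqref{master} we replace $c^2$ by $s^2g$, which can only increase $I$, and then eliminate $\ve b^2$ with~\eqref{Phi}. This gives
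\be \label{step1}
\frac In\leq\int_M d\sigma\,z^{-n}(b-1)^2\,T_1-\int_M d\sigma\,z^{-2n}\,\Phi's^2g \ ,
\ee
where $T_1=c^2(1+ns^2)-(n+1)s^2g$. To integrate the second term by parts, note that by~\eqref{ids}
\be \label{div}
\nabla\cdot\big(z^{-2n}\Phi\,g\,\nabla w\big)=z^{-2n}\Big[\Phi's^2g-\Phi\,(2cs\kappa+nh\,T_2)\Big] \ ,
\ee
where $T_2=(1+s^2)g-2c^2$. The left hand side integrates to zero, because $\Phi=0$ on $\p M$ and $g\,\nabla w\to0$ at the critical points.

Expanding $g=\sum_{j\geq1}c^{2j}/j$, we find
\be
T_2=\sum_{j\geq3}\frac{j-2}{j(j-1)}\,c^{2j}, \qquad
nT_2-T_1=\frac{n-1}{2}\,c^4-\frac{c^6}{6}+\sum_{j\geq4}\frac{n(j-3)-1}{j(j-1)}\,c^{2j} \ .
\ee
Both expressions are non-negative for $n\geq2$. With the inequality in~\eqref{Phi} they give $nh\Phi\,T_2\geq z^n(b-1)^2T_1$. Substituting~\eqref{div} into~\eqref{step1} and writing $s\,d\sigma=dw\,dl$, with $dl$ the flat measure on $\Sig_w$, we conclude that
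\be \label{slices}
I\leq-2n\int dw\,z^{-2n}\,\Phi\oint_{\Sig_w}dl\;c\,\kappa \ .
\ee
The only property of the metric used here is $\ve\geq0$.

For a rotationally symmetric graph $c\kappa$ is positive, and~\eqref{slices} reproduces the result of~\cite{DLPS}. Without symmetry we do not know the sign of $\kappa$, even if $\Sig$ is convex. In $d=3$, however, we can determine the sign of the integral.

\subsubsection{Positivity of the slice integral}

Let $n=2$ and let $\Om$ be convex. At finite cutoff, changing $\Om$ changes $A$ by at most $\de^{-2}$ times the area of the symmetric difference. The perimeter is also continuous on convex sets. We may therefore assume that $\Sig$ is smooth with positive curvature. In Appendix~\ref{app:convex} we show that $M$ can then be chosen to be a smooth graph over $\Om$, with $c>0$ in the interior. We also show that $w$ has exactly one critical point on $M$, a non-degenerate maximum at some $z=z_*$.

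Away from this point write $m=(\cos\theta,\sin\theta)$, and let $e_2=(-\sin\theta,\cos\theta)$ be the unit tangent to the slices. Differentiating~\eqref{normal} along the frame $(e_1,e_2)$ gives
\be
\p_ac=-sK_{1a}, \qquad s\,\p_a\theta=K_{2a} \ .
\ee
We also have $\p_1w=-s$ and $\p_2w=0$.

Now consider $\Pi=c/z^2$. For a strip this is the conserved momentum, and in general it is an analogue of the $P$-functions of~\cite{PP}. Using~\eqref{eom},
\be
\p_1\Pi=\frac{sK_{22}}{z^2}, \qquad \p_2\Pi=-\frac{sK_{12}}{z^2} \ ,
\ee
and hence
\be
d\Pi\wedge d\theta=\frac{K_{22}^2+K_{12}^2}{z^2}\,d\sigma \ .
\ee
Along a slice $d\theta=\kappa\,dl$, and $\theta$ increases by $2\pi$ around the maximum. We apply Stokes' theorem to $\Pi\,d\theta$ on the part $M_w$ of $M$ lying deeper than $w$, with a small disk around the maximum removed. The result is
\be \label{stokes}
\frac1{z^2}\oint_{\Sig_w}dl\;c\,\kappa=\frac{2\pi}{z_*^2}+\int_{M_w}dA\,\big(K_{22}^2+K_{12}^2\big)>0 \ .
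\ee
By~\eqref{slices}, $I\leq0$. Thus~\eqref{main} holds for every convex region in $d=3$, which proves item~\ref{r2}.

\section{Some examples} \label{sec:ex}

Condition~\eqref{cond} is easy to test. It holds whenever $\ve$ is non-decreasing, for instance when $f$ is a sum of powers of $z$ with positive coefficients.

For gravity coupled to scalars with potential $\mathcal V$, normalized so that $\mathcal V_{\rm UV}=-d(d-1)/L^2$, the Einstein equations give
\be
L^2\,\mathcal V=-(d-1)(d-\ve)f \ .
\ee
If $\mathcal V\leq\mathcal V_{\rm UV}$ along the flow, then $\ve\leq d(1-1/f)$. Every such flow with $L^2/L_{\rm IR}^2\leq d$ therefore satisfies~\eqref{cond}.

We now go through the monotonic functions $f$ given in closed form in~\cite{LM}, where they were studied numerically for a sphere.

\subsection{$d=3$}

The three singular geometries $f=1+z^2$, $1+z^3$ and $(1+z^2)^2$ have $\ve<1$, $\ve<3/2$ and $\ve<2$ respectively. In each of them $\sS_3^{(\Sig)}$ is non-negative and decreasing for all smooth shapes, including across changes in the topology of the minimal surface.

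The steep wall $f=1+14z^{100}/(5^{100}+z^{100})$ violates~\eqref{cond}. For this flow we obtain monotonicity for all convex shapes, and the bounds~\eqref{bounds} for the others.

\subsection{$d=4$}

The GPPZ flow~\cite{GPPZ} has $f=(1+z^2/L^2)^2$, so $\ve<2$. The Coulomb branch flow~\cite{CB} is described by $\mu z=(1-v)^{1/2}v^{-1/3}$ and $f=(v+2)^2/(9v^{2/3})$ with $0<v<1$, which gives
\be
\ve=\frac{4(1-v)^2}{(v+2)^2}<1 \ .
\ee
The wall $f=1+4u/(1+u)$ with $u=(z/5)^{15}$ has
\be
\ve=\frac{30u}{(1+u)(1+5u)}\leq\frac{15}{3+\sqrt5}<3 \ .
\ee
These are the three flows in which $\sS_4$ was found not to be monotonic. All of them satisfy~\eqref{cond}. So~\eqref{ctt} and~\eqref{S4} hold in each of them, for smooth entangling surfaces of any shape and genus.

\section{Beyond Einstein gravity} \label{sec:hd}

For the circle, monotonicity holds in general field theories~\cite{CH}. One should not expect this for other shapes. The change in $s_3^{(\Sig)}$ under a small deformation of the circle is proportional to the stress tensor coefficient $C_T$~\cite{Mezei,FLP}, and there are flows along which $C_T$ increases~\cite{NY}. We now give a family of bottom-up models in which monotonicity fails for every non-circular connected curve.

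Take $d=3$, set $L=1$, and consider
\be
I_{\rm bulk}=\frac1{16\pi G_N}\int d^4x\,\sqrt{-g}\,\Big[\mathcal R-\tfrac12(\p\phi)^2-\mathcal V(\phi)+\gamma\,\phi\,W_{\mu\nu\rho\sigma}W^{\mu\nu\rho\sigma}\Big] \ ,
\ee
with $W$ the Weyl tensor, $\gamma>0$ arbitrarily small, and
\be
\mathcal V=8(\p_\phi H)^2-6H^2, \qquad H=1+\tfrac12\phi_*\phi^2-\tfrac13\phi^3, \qquad \phi_*>0 \ .
\ee
The metric~\eqref{metric} is conformally flat, so the Weyl term does not affect the domain wall. The solution has $\sqrt f=H$ and $z\p_z\phi=4\p_\phi H/H$. It runs from $\phi=0$ to $\phi=\phi_*$, obeys $\ve\geq0$, and has $1/L_{\rm IR}=1+\phi_*^3/6$.

At the UV fixed point the entropy is given by the area. At the IR fixed point the entropy functional of curvature-squared gravity~\cite{FPS,Dong,Camps} reduces to
\be
S=\frac1{4G_N}\int_M dA\,\big(1-2\gamma\phi_*\,|\tilde K|^2\big) \ ,
\ee
where $\tilde K$ is the traceless extrinsic curvature and all quantities refer to the IR AdS metric.\footnote{See e.g.~\cite{BM} for the effect of such terms on shape dependence at a fixed point.} To first order in $\phi_*$ the correction can be evaluated on the minimal surface. The integral of $|\tilde K|^2$ is finite~\cite{AM} and does not depend on the AdS radius, which itself changes only at order $\phi_*^3$. Therefore
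\be
s_3^{(\Sig,\rm IR)}-s_3^{(\Sig,\rm UV)}=\frac{\gamma\,\phi_*}{2G_N}\int_M dA\,|\tilde K|^2+O(\phi_*^2) \ .
\ee
The integral vanishes only if $M$ is totally geodesic, that is, a union of hemispheres. For any smooth connected $\Sig$ other than a circle, the IR value thus exceeds the UV value once $\phi_*$ is small enough.

\section{Conclusions and discussion} \label{sec:disc}

In three-dimensional flows with an Einstein gravity dual, every convex curve gives a non-negative and decreasing renormalized entanglement entropy. Under~\eqref{cond} so does every smooth curve. In any dimension, the sphere and strip inequalities are two cases of a single statement,~\eqref{main}, which under~\eqref{cond} needs no symmetry. Among connected curves in $d=3$, only the circle retains monotonicity once higher-derivative couplings are allowed.

Several questions remain open.
\begin{enumerate}
\item We do not know whether~\eqref{cond} is necessary in the continuum limit. For a non-convex region in $d=3$ the function $w$ can have saddle points on $M$. Each of them adds a negative term to~\eqref{stokes}, and a better trial surface than~\eqref{map} would be needed.

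\item It would be interesting to extend item~\ref{r2} to convex regions in $d\geq4$. The estimate~\eqref{slices} is available there, but~\eqref{stokes} is special to two-dimensional surfaces.

\item Our proof of non-negativity is holographic. It does not settle that part of the conjecture of~\cite{LM} for a general field theory, even for the circle.

\item Equation~\eqref{bounds} is a necessary condition for a flow to have a dual of the form~\eqref{metric} in Einstein gravity. It would be useful to know whether it follows from holographic entropy inequalities and Lorentz invariance, in the spirit of~\cite{BF}.
\end{enumerate}

\appendix

\section{Reduction to compact minimal surfaces} \label{app:ex}

Let $E$ be the region enclosed by a trial surface. Intersecting $E$ with the vertical cylinder over the convex hull of $R\Om$ does not increase the area, since projection onto a convex set shortens horizontal distances. Cutting it off further at $z=Z$ adds at most $Z^{-n}$ times the volume of the convex hull. If two functions $f$ agree for $z\leq Z$, the corresponding $A$ therefore differ by $O(Z^{-n})$, and the corresponding $y(\de)$ by $O(Z^{1-n})$.

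Replace $\ve$ by $\chi\ve+1-\chi$, where $0\leq\chi\leq1$ is smooth, equal to $1$ for $z\leq Z$ and to $0$ for $z\geq2Z$. This preserves both $\ve\geq0$ and~\eqref{cond}. The statements for which we used a minimizing surface are~\eqref{main} and the monotonicity of $(A+F_\Sig)/R$, and both survive the limit $Z\to\infty$. It is thus enough to consider $f\propto z^2$ at large $z$. Then $h$ is bounded on $z\geq\de$, say by $h_0$.

Let $\xi=(2a\vec x,1)/\sqrt{1+4a^2\vec x^{\,2}}$ be the flat unit normal to the paraboloids $w+a\vec x^{\,2}={\rm const}$. For large $a$, its flat divergence satisfies
\be
{\rm div}\,(z^{-n}\xi)\geq z^{-n}\,\xi_w\,\big[2a(n-1)-nh_0\big]\geq0 \ .
\ee
Fix a solid paraboloid whose base on the cutoff surface contains $R\Om$. By the divergence theorem, intersecting $E$ with it does not increase the area. The minimization is then over subsets of a fixed compact set. The minimum is attained, by compactness and lower semicontinuity for sets of finite perimeter~\cite{Maggi}. The minimizing surface has a normal almost everywhere, which is all that Secs.~\ref{sec:bounds}, \ref{sec:trial} and~\ref{sec:gen} require.

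\section{The minimal surface for a convex region} \label{app:convex}

Here $n=2$, and $\Sig$ is a smooth curve of positive curvature.

We first show that $M$ can be taken to be a graph. By Appendix~\ref{app:ex} there is a minimizing region $E$ inside the cylinder over $\Om$. We apply a Steiner-type rearrangement in the coordinate $y$. Let $\ell(\vec x)$ be the $y$-length of the vertical section of $E$ over $\vec x$. Replace this section by the interval of the same length which starts at the cutoff, and call the new region $E_*$.

In the coordinates $(\vec x,y)$ the area is the total variation of the vector measure $(\p_{\vec x}1_E,\,z^{-2}\p_y1_E)$. Compare its two components for $E$ and $E_*$ over any Borel subset of the $\vec x$-plane. The horizontal variation for $E_*$ is that of $\ell=\int dy\,1_E$, so it is no larger than for $E$. The vertical variation is also no larger. Indeed, a vertical line starting in $\Om$ leaves $E$ no later than it leaves $E_*$, and $z^{-2}$ decreases with depth. Applying the triangle inequality on finer and finer partitions of the plane, we see that the area for $E_*$ is at most that for $E$. So $E_*$ is also minimizing, and its boundary $M$ has $c\geq0$.

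An area-minimizing surface with smooth boundary in a three-manifold is smooth and embedded up to the boundary~\cite{HS}. By~\eqref{ids}, $w$ is superharmonic and not constant on any component. Hence $M$ has no closed components and is connected, and the Hopf lemma gives $s>0$ on $\p M$. From~\eqref{eom} and the identity $\nabla^2N=\nabla\,{\rm tr}K-|K|^2N$ we get
\be
\nabla^2c-2h\,\nabla w\cdot\nabla c+\big(|K|^2-2h's^2\big)\,c=0 \ .
\ee
Since $c\geq0$, and $c=1$ at the deepest point, the strong maximum principle gives $c>0$ in the interior. Thus $M$ is a graph over $\Om$, and in particular a disk.

Next we count the critical points of $w$. We adapt the nodal line argument given by Cabr\'e and Chanillo~\cite{CC} for stable solutions of semilinear equations. For a horizontal unit vector $e$ let $J_e=N\cdot e$. It solves the Jacobi equation, because horizontal translations are isometries. On $\p M$ it equals $s\,m\cdot e$ with $m$ normal to $\Sig$. It therefore has exactly two zeros there, both simple, which divide $\p M$ into two arcs.

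Every component of $\{J_e\neq0\}$ must contain one of these arcs. Otherwise the restriction of $J_e$ to that component, extended by zero, would vanish on $\p M$ and have zero second variation of area. As $M$ is minimizing, this function would solve the Jacobi equation on all of $M$, contrary to the strong maximum principle. So there are only two components.

It follows that $\nabla J_e\neq0$ wherever $J_e=0$. At an interior point where both vanish, at least four sectors of alternating sign would meet~\cite{HW}. A path in the positive component joining two positive sectors would then separate two negative sectors, since $M$ is a disk, and there would be a third component. A closed nodal line is excluded as well, since it would enclose a component. The zero set of $J_e$ is therefore a single smooth arc $\Gamma_e$ joining the two boundary zeros, and it depends smoothly on $e$.

At a critical point of $w$ we have $N=e_w$, so such a point lies on $\Gamma_e$ for every $e$. It is non-degenerate, because $K(e,\cdot)=\nabla J_e\neq0$ for every $e$. There are thus finitely many critical points, and their order along $\Gamma_e$ cannot change as $e$ rotates. After a rotation by $\pi$ the arc returns to itself with its endpoints exchanged, so this order equals its own reverse. Hence there is only one critical point, the maximum of $w$.

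\end{document}
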